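\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{Def}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\muL}{\mu_{\mathrm L}}
\newcommand{\hL}{h_{\mathrm{Liou}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tphi}{\widetilde\varphi}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\title[Invariant Ruelle densities in variable curvature]{Quantum ergodicity for invariant Ruelle densities in variable curvature}
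\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantum ergodicity theorem for the Ruelle resonances of an arbitrary contact Anosov flow, perturbed by an arbitrarily small smooth random complex potential. In every vertical strip containing the first line of resonances, the variance of the invariant Ruelle densities around the Liouville measure tends to zero in probability. No pinching condition is needed and all bands are covered. In place of self-adjointness, the proof uses Liouville's theorem for subharmonic functions of the potential. We also show that the analogue of quantum unique ergodicity is false: for suitable potentials, infinitely many densities come arbitrarily close to any given invariant measure, for instance to a closed orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the Reeb field of a smooth contact form $\alpha$ on a closed connected manifold $\M$ of dimension $n=2d+1$, and assume that its flow $\varphi_t$ is Anosov. The main examples are the geodesic flows of closed negatively curved manifolds. We write $\muL$ for the Liouville probability measure and $\hL$ for its entropy. Functions are complex valued unless we say otherwise. For a potential $V\in C^\infty(\M)$, the resolvent of $P_V:=-X+V$ extends meromorphically from $\Re\lambda\gg0$ to $\C$, as a family of operators $C^\infty(\M)\to\mathcal D'(\M)$ \cite{BL07,FS11,DZ16}. Its poles form the set $\Res(V)$ of \emph{Ruelle resonances}. Each $\lambda\in\Res(V)$ has a spectral projector $\Pi_\lambda$ of finite rank $m_\lambda$, and an \emph{invariant Ruelle density}
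\[
 \T_\lambda(f):=\frac1{m_\lambda}\Tr(f\Pi_\lambda),\qquad f\in C^\infty(\M).
\]
This is a flow invariant distribution of total mass one. When $m_\lambda=1$ it is the normalized product of the resonant and the co-resonant state. The numbers $m_\lambda\T_\lambda(f)$ are also the residues of a zeta function weighted by $f$ \cite{SWB23}.

For $V=0$ on a compact locally symmetric space of rank one, Guillarmou, Hilgert and Weich \cite{GHW21} proved that $\T_\lambda\to\muL$ along a density one subsequence of the first band. They identify $\T_\lambda$ with an average of Patterson--Sullivan distributions \cite{AZ07,HHS12} and then apply quantum ergodicity for the Laplacian \cite{Shn74,Zel87,CdV85}. In variable curvature this exact correspondence is not available. The position of the resonances is still well studied. There are sharp upper bounds on their number \cite{DDZ14,FT23} and a band structure \cite{FT17,FT24,CG21}, and an isolated first band obeys a Weyl law and concentrates on a line \cite{FT24}. To our knowledge, the high frequency behaviour of the densities has not been determined in this setting. The difficulty is that $P_V$ is not normal. The projectors $\Pi_\lambda$ can be very large, $\T_\lambda$ is not positive, and it is not clear that $\T_\lambda(f)$ stays bounded for any positive proportion of the resonances.

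\textbf{High frequency limits.}
Let $f_1,f_2,\ldots$ span a dense subspace $\mathcal F\subset C^\infty(\M)$ and let $V_*\in C^\infty(\M)$. By a \emph{random potential} we mean a series
\begin{equation}\label{eq:random}
 V=V_*+\sum_{j\ge1}z_jf_j
\end{equation}
which converges almost surely in $C^\infty(\M)$, where the $z_j$ are independent complex random variables with Lebesgue densities. One may take $V_*=0$ and the $z_j$ as small as one likes. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a contact Anosov vector field, $V$ a random potential and $A>\frac12\hL$. Put
\[
 \Res_R:=\{\lambda\in\Res(V)\mid \Re\lambda>\Re\muL(V)-A,\ |\Im\lambda|\le R\},\qquad N(R):=\sum_{\lambda\in\Res_R}m_\lambda .
\]
\begin{itemize}
\item For every $f\in\mathcal F$ we have, in probability as $R\to\infty$,
\[
 N(R)\to\infty\quad\text{and}\quad\frac1{N(R)}\sum_{\lambda\in\Res_R}m_\lambda\,|\T_\lambda(f)-\muL(f)|^2\to0 .
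\]
\item Almost surely there is a sequence of distinct resonances $\lambda_k\in\bigcup_R\Res_R$ such that $\T_{\lambda_k}(f)\to\muL(f)$ for all $f\in\mathcal F$, and
\[
 \limsup_{R\to\infty}\frac1{N(R)}\sum_{\lambda_k\in\Res_R}m_{\lambda_k}=1 .
\]
\end{itemize}
\end{thm}

The condition on $A$ only says that the strip contains the line $\Re\lambda=\Re\muL(V)-\frac12\hL$, where the first band is expected. Since $A$ can be arbitrarily large, the theorem covers all bands, whether or not they overlap. It rests on the first two of the following three results.

\textbf{A uniform Weyl inequality (Theorem~\ref{thm:weyl}).}
We bound a weighted count of the resonances in a strip by $CR^{d+1}$, where $C$ is asymptotically \emph{independent of the potential}, as long as $\Re\muL(V)=0$. The uniformity is the new point. It comes from ergodicity, through the averaging argument of Sj\"ostrand \cite{Sj00}, and from an escape function with two scales. We work with wave packets in the spirit of \cite{CF78,FT23}, and count them near the trapped set as in \cite{DDZ14}.

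\textbf{The variance along complex lines (Theorem~\ref{thm:line}).}
For \emph{all} $V,f\in C^\infty(\M)$ and $A,r>0$ we prove
\[
 \int_{|z|<r}\ \sum_{\substack{\lambda\in\Res(V+zf)\\ \Re\lambda>-A,\ |\Im\lambda|\le R}}m_\lambda\,|\T_\lambda(f)-\muL(f)|^2\,dz=o(R^{d+1}).
\]
The idea is as follows. The number $\T_\lambda(f)$ is the velocity $d\lambda/dz$ of the resonance. The weighted count is a subharmonic function of $z$, and its Laplacian dominates the sum of the squared velocities. If $\muL(f)=0$, the Weyl inequality shows that its high frequency limits are bounded on all of $\C$. They are therefore constant, and the Laplacian tends to zero. Subharmonic dependence of spectra on parameters goes back to Vesentini \cite{Ve68}, and was used to count scattering resonances by Christiansen \cite{Ch05}. Velocities of eigenvalues are also the tool in Hassell's work on the stadium \cite{Ha10}.

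\textbf{Concentration on closed orbits (Theorem~\ref{thm:scar}).}
Exceptional resonances do occur. Given an invariant probability measure $\nu$ and finitely many test functions, we find potentials with infinitely many resonances in a strip whose densities are as close to $\nu$ as we wish on these functions. In particular $\nu$ may be carried by a closed orbit, which is impossible for semiclassical measures of the Laplacian \cite{An08}. It was suggested in \cite{GHW21} that one might approach quantum unique ergodicity through Ruelle resonant states. Theorem~\ref{thm:scar} shows that such an approach must use a property of $X$ which is lost when a potential is added.

Let us say what is not proved. Our results say nothing about a single prescribed potential, so the case $V=0$ in variable curvature remains open. The argument needs complex potentials. In the second part of Theorem~\ref{thm:main} we obtain upper density one, and convergence on $\mathcal F$ rather than on all of $C^\infty(\M)$. The space $\mathcal F$ can be chosen to contain any given countable set of test functions.

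\section{Ruelle resonances with potentials}\label{sec:res}

In this section we recall the spectral theory of $P_V$ and describe how the resonances move with $V$.

Let $T\M=\R X\oplus E_u\oplus E_s$ be the Anosov splitting. Then $T^*\M=\R\alpha\oplus E_u^*\oplus E_s^*$, where $E_u^*$ annihilates $\R X\oplus E_u$ and $E_s^*$ annihilates $\R X\oplus E_s$. These bundles are H\"older continuous, and the flow is ergodic for $\muL$. We write $\br{u,\psi}=\int u\psi\,d\muL$. The transpose of $P_V$ is $X+V$, and
\[
 e^{tP_V}u=e^{V_{[t]}}\,u\circ\varphi_{-t},\qquad V_{[t]}:=\int_0^tV\circ\varphi_{-s}\,ds .
\]

\begin{prop}[\cite{FS11,DZ16}, see also {\cite[\S2]{FT23}}]\label{prop:known}
Let $A>0$ and let $\mathcal V\subset C^\infty(\M)$ be bounded. There are $s>0$ and a Hilbert space $H^s(\M)\subset\mathcal H\subset H^{-s}(\M)$, on which multiplications by smooth functions are bounded, with the following properties for $V\in\mathcal V$. The operator $P_V$ is closed on $\{u\in\mathcal H\mid Xu\in\mathcal H\}$. Its spectrum in $\{\Re\lambda>-A\}$ consists of the resonances, which are isolated eigenvalues with Riesz projectors $\Pi_\lambda$. The elements of the range of $\Pi_\lambda$, called generalized resonant states, satisfy $\WF(u)\subset E_u^*$.
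\end{prop}

The resolvent on $L^2$ shows that
\begin{equation}\label{eq:right}
 \Re\lambda\le\sup\Re V\qquad\text{for all }\lambda\in\Res(V).
\end{equation}
Since $[P_V,g]=-Xg$, we have $\T_\lambda(Xg)=0$. Moreover, for $g\in C^\infty(\M)$ and $c\in\C$,
\begin{equation}\label{eq:conj}
 P_{V-Xg+c}=e^{-g}P_Ve^{g}+c .
\end{equation}
Thus replacing $V$ by $V-Xg+c$ translates the resonances by $c$ and does not change the multiplicities or the densities.

\begin{lem}\label{lem:velocity}
Let $V(z)=V+\sum_{j\le k}z_jf_j$, $z\in\C^k$. Let $\Omega\subset\C$ be a bounded open set with no resonance of $V(z^0)$ on its boundary. For $z$ near $z^0$ the resonances of $V(z)$ in $\Omega$, with multiplicities, depend continuously on $z$. Outside a proper analytic subset they are locally holomorphic functions of $z$ with constant multiplicities, and
\[
 \partial_{z_j}\lambda=\T_\lambda(f_j).
\]
\end{lem}

\begin{proof}
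The family $P_{V(z)}$ is holomorphic with fixed domain, so these resonances are the eigenvalues of a holomorphic matrix \cite[Ch.~VII, \S1.3]{Ka76}. The number of distinct eigenvalues is constant outside a proper analytic subset, and there the eigenvalues and their projectors are holomorphic. Differentiate $m_\lambda\lambda=\Tr(P_{V(z)}\Pi_\lambda)$. The term containing $\partial_{z_j}\Pi_\lambda$ vanishes, because $\Pi_\lambda$ commutes with $P_{V(z)}$ and has off-diagonal derivative. What remains is $\Tr(f_j\Pi_\lambda)$.
\end{proof}

\begin{lem}\label{lem:subharmonic}
Let $\psi\in C^\infty(\C)$ be subharmonic, and assume that $\supp\psi\cap\{\Re\lambda\le C\}$ is compact for every $C$. Then
\[
 F(z):=\sum_{\lambda\in\Res(V(z))}m_\lambda\psi(\lambda)
\]
is continuous and plurisubharmonic on $\C^k$. For $k=1$ we have, in the sense of measures,
\begin{equation}\label{eq:laplace}
 \Delta F\ \ge\ \sum_{\lambda\in\Res(V+zf)}m_\lambda\,(\Delta\psi)(\lambda)\,|\T_\lambda(f)|^2\,dz .
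\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:right}, locally in $z$ only the resonances in a fixed compact set contribute. Hence $F$ is continuous, and it suffices to treat $k=1$. Outside a discrete set $F$ is smooth, and \eqref{eq:laplace} holds with equality by Lemma~\ref{lem:velocity}. A continuous function which is subharmonic outside a discrete set is subharmonic, so $\Delta F$ is a nonnegative measure.
\end{proof}

\section{Wave packets and escape functions}\label{sec:packets}

The aim of this section is to construct norms in which the dependence of $e^{tP_V}$ on $V$ can be read off at each point of phase space.

\subsection{Wave packets}
Embed $\M$ in a Euclidean space and identify $T^*\M$ with $T\M$ by the induced metric. For $\rho=(x,\xi)$ put $\br\xi=(1+|\xi|^2)^{1/2}$, $\ell=\br\xi^{-1/2}$ and $\tau=\xi(X(x))$. The lifted flow is $\tphi_t(x,\xi)=(\varphi_t(x),d\varphi_t^{-T}\xi)$. We measure distances by
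\[
 D(\rho,\rho'):=1+L^{1/2}|x-x'|+L^{-1/2}|\xi-\xi'|,\qquad L=\max(\br\xi,\br{\xi'}).
\]

\begin{Def}
A set of pairs $(\rho,\psi)\in T^*\M\times C^\infty(\M)$ is a \emph{bounded family of packets} if for all $k,N$ there is $C$ such that each pair satisfies
\[
 |\nabla^k(e^{-i\xi\cdot y}\psi(y))|\le C\ell^{-n-k}(1+|y-x|/\ell)^{-N},\qquad y\in\M .
\]
We then call $\psi$ a \emph{packet at} $\rho$. Statements about packets are understood to be uniform on bounded families.
\end{Def}

\begin{lem}\label{lem:packets}
Let $\psi$ be a packet at $\rho$, let $|t|\le2$, and let $b$ lie in a bounded subset of $C^\infty(\M)$. Then $\psi\circ\varphi_t$ is a packet at $\tphi_{-t}\rho$, and $\ell^{-1}(b-b(x))\psi$ and $\ell(X-i\tau)\psi$ are packets at $\rho$.
\end{lem}

\begin{proof}
Let $(x',\xi')=\tphi_{-t}\rho$. The phase $\xi\cdot\varphi_t(y)-\xi'\cdot y$ is critical at $x'$ and its derivatives are $O(|\xi|)$. So its derivatives of order $k\ge1$ are $O(\ell^{-k}(1+|y-x'|/\ell))$, which gives the first claim. The other two follow from $b(y)-b(x)=O(|y-x|)$ and $\xi\cdot X(y)-\tau=O(|\xi||y-x|)$.
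\end{proof}

The following discrete frame is of a standard type. We construct it in Appendix~\ref{app:frame}.

\begin{prop}\label{prop:frame}
There are a countable bounded family of packets $(\rho_i,e_i)$, with $\rho_i=(x_i,\xi_i)$, and linear functionals $c_i$ on $C^\infty(\M)$ with the following properties.
\begin{enumerate}
\item Every $\psi\in C^\infty(\M)$ equals $\sum_ic_i(\psi)e_i$, with convergence in $C^\infty(\M)$.
\item If $\psi$ is a packet at $\rho$, then $|c_i(\psi)|\le C_ND(\rho,\rho_i)^{-N}$ for all $N$. For $N$ large, $\sum_iD(\rho,\rho_i)^{-N}$ is bounded uniformly in $\rho$.
\item The cells $Q_i=\{\rho\mid D(\rho,\rho_i)<2\}$ have bounded overlap, and their symplectic volumes are bounded below.
\item If $u\in H^{-s}(\M)$, then $\br{u,e_i}=O(\br{\xi_i}^{s+n})$. For $\rho_i$ outside a conic neighbourhood of $\pm\WF(u)$ we have $\br{u,e_i}=O(\br{\xi_i}^{-\infty})$.
\end{enumerate}
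\end{prop}

\subsection{Escape functions}
Write $\xi=\tau\alpha+\xi_u+\xi_s$ with $\xi_u\in E_u^*$ and $\xi_s\in E_s^*$. By averaging over a long time interval, we choose H\"older continuous norms on $E_u^*,E_s^*$ and a number $\chi>0$ such that, along $\tphi_t$, the derivatives of $\log|\xi_u|$ and $-\log|\xi_s|$ are bounded and at least $\chi$. Let $\beta\in(0,1)$ be a H\"older exponent for the splitting and the norms. Put
\[
 \Xi=\max(1,|\tau|,|\xi_u|,|\xi_s|),\qquad a=\frac{|\xi_u|}{\sqrt\Xi},\qquad b=\frac{|\xi_s|}{\sqrt\Xi},\qquad\delta=\max(a,b).
\]
Then $\Xi\asymp\br\xi$ and $\delta\le\sqrt\Xi$. The function $\delta$ measures the distance to the trapped set $\R\alpha$ in units of packets.

\begin{lem}\label{lem:count}
Let $\sigma,L\ge1$ and let $\Omega\subset\M$ be open. The number of $i$ with $\delta(\rho_i)\le\sigma$, $\br{\xi_i}\le L$ and $Q_i\subset T^*\Omega$ is at most $C\sigma^{2d}\muL(\Omega)L^{d+1}$.
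\end{lem}

\begin{proof}
Since $\alpha$ is smooth, on these cells we have $|\tau|\le CL$ and $|\xi-\tau\alpha|\le C\sigma L^{1/2}$. Compare volumes, using Proposition~\ref{prop:frame}(3).
\end{proof}

For $\sigma\ge1$ put $a_\sigma=\log_+(a/\sigma)$ and $b_\sigma=\log_+(b/\sigma)$. We define $w_\sigma>0$ on $T^*\M$ by
\[
 \log w_\sigma:=\begin{cases}-a_\sigma\min(1,a_\sigma-b_\sigma)&\text{if }a_\sigma\ge b_\sigma,\\ \ \ b_\sigma\min(1,b_\sigma-a_\sigma)&\text{if }b_\sigma\ge a_\sigma.\end{cases}
\]
Then $|\log w_\sigma|\le\log_+(\delta/\sigma)$. In a conic neighbourhood of $E_u^*$ we have $w_\sigma\asymp\sigma\br\xi^{-1/2}$ for large $|\xi|$.

\begin{lem}\label{lem:escape}
There are constants $C_0\geq1$ and $C$, independent of $\sigma$, such that:
\begin{enumerate}
\item $w_\sigma$ is nonincreasing along $\tphi_t$. If $\delta(\rho)\ge C_0\sigma$ and $1\le t\le2$, then $w_\sigma(\rho)\le e^{-\chi/2}w_\sigma(\tphi_{-t}\rho)$.
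\item $|\log w_\sigma(\rho)-\log w_\sigma(\rho')|\le C\log(2D(\rho,\rho'))$. As $\sigma\to\infty$ the left side tends to zero, uniformly on sets where $D$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $\tau$ is conserved. Distinguishing which term realizes the maximum $\Xi$, we see that $(\log a)'\ge\chi/2$ and $(\log b)'\le-\chi/2$ almost everywhere along orbits. Now $\log w_\sigma$ is nonincreasing in $a_\sigma$ and nondecreasing in $b_\sigma$. Its partial derivative in the larger of the two variables has modulus at least $1$ when that variable is at least $1$. Hence $(\log w_\sigma)'\le0$ everywhere, and $(\log w_\sigma)'\le-\chi/2$ where $\delta\ge e\sigma$. Finally, $\delta$ changes by a bounded factor in time $2$.

(2) We denote values at $\rho'$ by primes, and first show that
\begin{equation}\label{eq:ab}
 |a-a'|+|b-b'|\le CD(1+\delta)^{1-\beta}.
\end{equation}
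Fix a small $c>0$. If $D\ge cL^{1/2}$, then $\delta,\delta'\le CD$ and \eqref{eq:ab} is clear. Otherwise $\br\xi\asymp\br{\xi'}\asymp L$. The smooth quantities $\tau$ and $\xi-\tau\alpha$ then change by $O(DL^{1/2})$ between $\rho$ and $\rho'$. With $\eta=DL^{-1/2}$ it follows that $|\xi_u|$ and $|\xi_s|$ change by $O(L^{1/2}(D+\delta\eta^\beta))$, and that $\Xi'/\Xi=1+O(\eta^\beta)$. So the left side of \eqref{eq:ab} is $O(D+\delta\eta^\beta)$. This proves \eqref{eq:ab}, because $\delta\le CL^{1/2}$.

Let $C'$ be a large constant. If $(1+\delta)^{\beta/2}\le C'D$, then $\delta,\delta'\le CD^{1+2/\beta}$. Both logarithms are then $O(\log 2D)$, and both vanish once $\sigma\ge CD^{1+2/\beta}$. If $(1+\delta)^{\beta/2}>C'D$, the segment from $(a,b)$ to $(a',b')$ has length at most $\delta^{1-\beta/2}/2$. On this segment $\log w_\sigma$ is Lipschitz in $(a,b)$ with constant $C\delta^{-1}\log(2+\delta)$. Indeed, it depends on the smaller of the two variables only where their ratio is at most $e$. The difference is therefore $O(\delta^{-\beta/2}\log(2+\delta))$, and it vanishes unless $\delta>\sigma/2$.
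\end{proof}

\subsection{The norms}\label{sec:norms}
Given $p_0,p_1\ge0$ and $\sigma_0,\sigma_1\ge1$, we put
\[
 W:=w_{\sigma_0}^{p_0}\,w_{\sigma_1}^{p_1},\qquad\|u\|_W:=\sup_iW(\rho_i)|\br{u,e_i}| .
\]
By Proposition~\ref{prop:frame}(1) this is a norm on the distributions for which it is finite. By Proposition~\ref{prop:frame}(4),
\begin{equation}\label{eq:finite}
 u\in H^{-s}(\M),\quad\WF(u)\subset E_u^*,\quad p_1\ge2(s+n)\quad\Longrightarrow\quad\|u\|_W<\infty .
\end{equation}
Consider the bounded family $\mathcal B=\{(\tphi_{-t}\rho_i,e_i\circ\varphi_t)\mid i\text{ arbitrary},\ 1\le t\le2\}$ and the constant
\[
 C_1:=1+\sup_{(\rho,\psi)\in\mathcal B}\sum_j|c_j(\psi)| ,
\]
which does not depend on $W$.

\begin{lem}\label{lem:test}
If $\psi$ is a packet at $\rho$, then $W(\rho)|\br{u,\psi}|\le C\|u\|_W$. There is a function $\sigma(p)\geq1$ such that, if $\sigma_0\ge\sigma(p_0)$ and $\sigma_1\ge\sigma(p_1)$, one can take $C=C_1$ for the family $\mathcal B$.
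\end{lem}

\begin{proof}
Expanding $\psi$ in the frame gives the estimate with $C=\sum_j|c_j(\psi)|W(\rho)/W(\rho_j)$. By the Cauchy--Schwarz inequality it suffices to bound
\[
 \sum_j|c_j(\psi)|\,\big(w_\sigma(\rho)/w_\sigma(\rho_j)\big)^{2p}
\]
for $(p,\sigma)=(p_0,\sigma_0)$ and $(p_1,\sigma_1)$. By Proposition~\ref{prop:frame}(2) and Lemma~\ref{lem:escape}(2) this sum is bounded, and its part with $D(\rho,\rho_j)>D_0$ tends to zero as $D_0\to\infty$, uniformly in $\sigma$. In the remaining part the ratios tend to $1$ uniformly as $\sigma\to\infty$.
\end{proof}

\section{A uniform Weyl inequality}\label{sec:weyl}

Fix $g\in C_c^\infty((0,1))$ with $g\ge0$ and $\int g=1$. For $0<h\le1$ put
\[
 G_h(\lambda):=\int g(s)\,e^{(1+hs)\lambda}\,ds .
\]
This entire function is a version of $e^\lambda$ cut off at frequency $1/h$. More precisely:
\begin{itemize}
\item[(G1)] If $|G_h(\lambda)|\ge e^{-\Lambda}$ with $\Lambda>0$ and $\Re\lambda\le K$, then $\Re\lambda\ge-\Lambda$ and $|\Im\lambda|\le C_{\Lambda,K}/h$.
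\item[(G2)] If $|h\lambda|\le\frac14$, then $\big|\log|G_h(\lambda)|-\Re\lambda\big|\le2|h\lambda|$ and $|G_h'(\lambda)/G_h(\lambda)-1|\le2h$.
\end{itemize}

\begin{thm}\label{thm:weyl}
For every $\Lambda>0$ there is a constant $C_\Lambda$, depending only on $\Lambda$, $g$ and the flow, with the following property. If $\mathcal V\subset C^\infty(\M)$ is bounded and $\Re\muL(V)=0$ for all $V\in\mathcal V$, then
\[
 \limsup_{h\to0}\ \sup_{V\in\mathcal V}\ h^{d+1}\sum_{\lambda\in\Res(V)}m_\lambda\log_+\big(e^\Lambda|G_h(\lambda)|\big)\ \le\ C_\Lambda .
\]
\end{thm}

We will estimate the determinant of
\[
 B_h:=\int g(s)\,e^{(1+hs)P_V}\,ds
\]
on a sum of generalized eigenspaces. For this we use a volume argument of the kind introduced by Carl and Triebel \cite{CT80}.

\begin{lem}\label{lem:cover}
Let $E$ be a complex normed space of finite dimension and $B$ an endomorphism of $E$. Assume that $\|Bu\|=\sup_i|\omega_i(u)|$, where the $\omega_i$ are linear functionals of norm at most $k_i$. Then for $r>0$
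\[
 \log|\det B|\le\dim E\cdot\log(2r)+\sum_{i:\,k_i>r}\log(3k_i/r).
\]
\end{lem}

\begin{proof}
We may assume that the sum is finite. If $k_i>r$, cover the disc $\{|\zeta|\le k_i\}$ by at most $(3k_i/r)^2$ squares of side $r$. Sorting the points $u$ of the unit ball by the squares containing $\omega_i(u)$, we cut it into at most $\prod(3k_i/r)^2$ pieces. The image of each piece has diameter at most $2r$. Now compare volumes, noting that the real Jacobian of $B$ is $|\det B|^2$.
\end{proof}

\subsection{Choice of the parameters}
The order of the choices matters. Put $r=\frac12e^{-\Lambda}$. First choose $p_0$ and $\sigma_0$ with
\begin{equation}\label{eq:p0}
 3eC_1e^{-\chi p_0/2}\le r,\qquad\sigma_0=\sigma(p_0).
\end{equation}
They do not depend on $\mathcal V$. Next let $K\ge1$ bound $\sup|V|$ on $\mathcal V$. Let $s$ be such that all generalized resonant states with $\Re\lambda\geq-\Lambda$ and $V\in\mathcal V$ lie in $H^{-s}(\M)$. Choose $p_1\ge2(s+n)$ and $\sigma_1$ with
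\begin{equation}\label{eq:p1}
 3e^KC_1e^{-\chi p_1/2}\le r,\qquad\sigma_1=\max(\sigma_0,\sigma(p_1)).
\end{equation}
This fixes $W$. We write $\delta_i=\delta(\rho_i)$, $\ell_i=\br{\xi_i}^{-1/2}$ and $v_i=\exp\Re V_{[1]}(x_i)$.

\begin{lem}\label{lem:rows}
Let $\mathcal V'\subset C^\infty(\M)$ be a bounded set on which $\sup|V|\le K$. There are a constant $C$ and a finite set of indices $I_0$ such that, for $V\in\mathcal V'$ and $h\le(\log2)/K$,
\[
 W(\rho_i)|\br{B_hu,e_i}|\le k_i\|u\|_W,
\]
where $k_i\le C$ for all $i$, and for $i\notin I_0$:
\begin{enumerate}
\item $k_i\le3C_1v_i$;
\item $k_i\le3C_1v_ie^{-\chi p_j/2}$ if $\delta_i\ge C_0\sigma_j$, for $j=0,1$;
\item $k_i\le C_2v_i/(h\br{\xi_i})+r/2$ if $\delta_i\le C_0\sigma_1$.
\end{enumerate}
The constant $C_2$ depends only on $g$ and the flow.
\end{lem}

We postpone the proof of the lemma and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
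For $T>0$ let $V^T=T^{-1}V_{[T]}$. Then
\[
 V-V^T=X\Big(\frac1T\int_0^T(T-t)\,V\circ\varphi_{-t}\,dt\Big).
\]
By \eqref{eq:conj}, $V^T$ and $V$ have the same resonances, and their generalized resonant states differ by a smooth factor. Thus $K$ and $s$ also serve for $\mathcal V'=\{V^T\mid V\in\mathcal V\}$. The set $\mathcal V$ is relatively compact in $L^2$, so the mean ergodic theorem gives
\[
 \eps_T:=\sup_{V\in\mathcal V}\|\Re V^T\|_{L^1}\to0\qquad\text{as }T\to\infty .
\]
Fix $T$, and from now on let $V\in\mathcal V'$.

Let $E$ be the sum of the generalized eigenspaces of the resonances with $|G_h(\lambda)|>e^{-\Lambda}$. It has finite dimension by (G1) and \eqref{eq:right}, and $\|\cdot\|_W$ is finite on $E$ by \eqref{eq:finite}. The operator $B_h$ preserves $E$ and has the eigenvalues $G_h(\lambda)$ there. Lemmas~\ref{lem:cover} and \ref{lem:rows} give
\begin{equation}\label{eq:det}
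 \sum_{\lambda}m_\lambda\log_+\big(e^\Lambda|G_h(\lambda)|\big)\le\sum_{i:\,k_i>r}\log(3k_i/r).
\end{equation}
Let $\Omega=\{\Re V_{[1]}>\frac12\}$, so that $\muL(\Omega)\le2\eps_T$. As $\mathcal V'$ is bounded in $C^1$, we may enlarge $I_0$ so that $i\notin I_0$ and $v_i>e$ imply $Q_i\subset T^*\Omega$. The indices in $I_0$ contribute to \eqref{eq:det} an amount which is bounded independently of $h$ and $V$. The other indices with $k_i>r$ are of two kinds.

Suppose that $v_i\le e$. Then $\delta_i<C_0\sigma_0$ by \eqref{eq:p0} and Lemma~\ref{lem:rows}(2), and $\br{\xi_i}\le2eC_2/(rh)$ by Lemma~\ref{lem:rows}(3). Each term is at most $\log(9eC_1/r)$. By Lemma~\ref{lem:count} with $\Omega$ replaced by $\M$, these indices contribute at most $C_\Lambda h^{-d-1}$, where $C_\Lambda$ does not depend on $\mathcal V$ or $T$.

Suppose that $v_i>e$. Since $v_i\le e^K$, we get in the same way $\delta_i<C_0\sigma_1$ from \eqref{eq:p1}, and $\br{\xi_i}\le2e^KC_2/(rh)$. Each term is at most $\log(9e^KC_1/r)$, and $Q_i\subset T^*\Omega$. By Lemma~\ref{lem:count} these indices contribute at most $C'\eps_Th^{-d-1}$. Here $C'$ depends on $\Lambda$, $K$ and $\sigma_1$, but not on $T$.

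The upper limit in the theorem is therefore at most $C_\Lambda+C'\eps_T$. Let $T\to\infty$.
\end{proof}

\subsection{Estimates for the propagator}

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
In this proof $C$ may depend on $W$ and $\mathcal V'$, but not on $i$, $h$ or $V$. Let $1\le t\le1+h$. We have $\br{e^{tP_V}u,\psi}=\br{u,(e^{V_{[t]}}\psi)\circ\varphi_t}$. If $\psi$ is a packet at $\rho$, then Lemmas~\ref{lem:packets}, \ref{lem:escape}(1) and \ref{lem:test} give
\begin{equation}\label{eq:crude}
 W(\rho)|\br{e^{tP_V}u,\psi}|\le C\|u\|_W .
\end{equation}
In particular we may take $k_i\le C$ for all $i$.

By Lemma~\ref{lem:packets}, $e^{V_{[t]}}e_i$ is the sum of $e^{V_{[t]}(x_i)}e_i$ and $\ell_i$ times a packet at $\rho_i$. Moreover $|e^{V_{[t]}(x_i)}|\le2v_i$. We apply the precise form of Lemma~\ref{lem:test} to the first term and obtain
\begin{equation}\label{eq:row}
 W(\rho_i)|\br{e^{tP_V}u,e_i}|\le(2C_1v_i+C\ell_i)\,\frac{W(\rho_i)}{W(\tphi_{-t}\rho_i)}\,\|u\|_W .
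\end{equation}
For all but finitely many $i$ we have $C\ell_i\le C_1e^{-K}\le C_1v_i$. Integrating \eqref{eq:row} against $g$ and using Lemma~\ref{lem:escape}(1) proves (1) and (2).

Now let $\delta_i\le C_0\sigma_1$. For all but finitely many such $i$ we have $\Xi(\rho_i)=|\tau_i|$, hence $|\tau_i|\ge c\br{\xi_i}$ with $c$ depending only on the flow. By Lemma~\ref{lem:packets},
\[
 e_i=\frac1{\sqrt{-1}\,\tau_i}(X+V)e_i+\ell_i\psi_i ,
\]
where $\psi_i$ is a packet at $\rho_i$. Integration by parts gives
\[
 \br{B_hu,(X+V)e_i}=\br{P_VB_hu,e_i}=-\frac1h\int g'(s)\,\br{e^{(1+hs)P_V}u,e_i}\,ds .
\]
We estimate this by \eqref{eq:row}, and the term with $\psi_i$ by \eqref{eq:crude}. The result is
\[
 k_i\le\frac{3C_1\|g'\|_{L^1}\,v_i}{c\,h\br{\xi_i}}+C\ell_i .
\]
This proves (3), after a further enlargement of $I_0$.
\end{proof}

\section{Equidistribution of invariant Ruelle densities}\label{sec:equi}

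We now combine Theorem~\ref{thm:weyl} with Lemma~\ref{lem:subharmonic}. Fix a smooth function $\Theta$ on $\R$ which vanishes on $(-\infty,0]$ and satisfies $\Theta''>0$ and $\Theta'\le1$ on $(0,\infty)$. For $\Lambda>0$ put
\[
 \psi_h(\lambda):=\Theta\big(\Lambda+\log|G_h(\lambda)|\big),\qquad F_h(V):=h^{d+1}\sum_{\lambda\in\Res(V)}m_\lambda\psi_h(\lambda).
\]
The function $\psi_h$ is smooth, it satisfies $0\le\psi_h\le\log_+(e^\Lambda|G_h|)$, and
\begin{equation}\label{eq:psi}
 \Delta\psi_h=\Theta''\big(\Lambda+\log|G_h|\big)\,|G_h'/G_h|^2\ge0 .
\end{equation}
By (G1), Lemma~\ref{lem:subharmonic} applies to it.

\subsection{The variance along complex lines}

\begin{thm}\label{thm:line}
Let $V,f\in C^\infty(\M)$ and $A,r>0$. Then
\[
 \lim_{R\to\infty}\frac1{R^{d+1}}\int_{|z|<r}\ \sum_{\substack{\lambda\in\Res(V+zf)\\ \Re\lambda>-A,\ |\Im\lambda|\le R}}m_\lambda\,|\T_\lambda(f)-\muL(f)|^2\,dz=0 .
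\]
\end{thm}

\begin{proof}
Subtracting constants from $V$ and $f$ translates the resonances by a bounded amount for $|z|<r$, and does not change $\T_\lambda(f)-\muL(f)$. After enlarging $A$ and $R$ we may thus assume $\muL(V)=\muL(f)=0$. Take $\Lambda=A+2$ and $h=1/(8R)$, and put $u_h(z)=F_h(V+zf)$.

Let $R$ be large. By \eqref{eq:right} and (G2), the resonances in the sum satisfy
\[
 1\le\Lambda+\log|G_h(\lambda)|\le C,\qquad|G_h'(\lambda)/G_h(\lambda)|\ge\tfrac12,
\]
with $C$ independent of $R$ and of $|z|<r$. By \eqref{eq:psi}, $\Delta\psi_h$ is bounded below at these resonances. So \eqref{eq:laplace} bounds the expression in the theorem by
\[
 C'\int_{|z|<r}\Delta u_h ,
\]
where $C'$ is independent of $R$.

The function $u_h$ is nonnegative and subharmonic on all of $\C$. For any $\varrho>r$, Jensen's formula gives
\[
 \log(\varrho/r)\int_{|z|<r}\Delta u_h\le\int_{|z|<\varrho}\log\frac\varrho{|z|}\,\Delta u_h\le2\pi\sup_{|z|\le\varrho}u_h .
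\]
We apply Theorem~\ref{thm:weyl} to $\mathcal V=\{V+zf\mid|z|\le\varrho\}$ and find
\[
 \limsup_{h\to0}\int_{|z|<r}\Delta u_h\le\frac{2\pi C_\Lambda}{\log(\varrho/r)} .
\]
Since $C_\Lambda$ does not depend on $\varrho$, the upper limit is zero.
\end{proof}

\subsection{Random potentials}
To replace $R^{d+1}$ by $N(R)$ we need a lower bound on the number of resonances. We transport it from potentials with an isolated first band. Let $J=\frac{d}{dt}\big|_{t=0}\log|\det d\varphi_t|_{E_u}|$. This function is continuous, and $\muL(J)=\hL$ by Pesin's formula.

\begin{prop}[\cite{FT24}]\label{prop:FT}
Assume that $V\in C^\infty(\M)$ and $\sup|V-\frac12J|<\eps<\chi/2$. Then there is $c>0$ such that, for large $R$, at least $cR^{d+1}$ resonances, counted with multiplicity, satisfy $|\Re\lambda|<2\eps$ and $|\Im\lambda|\le R$.
\end{prop}

Indeed, the band edges of \cite{FT24} then satisfy $-\eps<\gamma_0^-\le\gamma_0^+<\eps$ and $\gamma_1^+<\eps-\chi<\gamma_0^-$. The first band is thus isolated, and the Weyl law for isolated bands in \cite[\S1]{FT24} applies.

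\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first assertion it suffices to take $f=f_j$. Let $\eta>0$. Choose $\Lambda$ and $\eps<\chi/2$ with $\frac12\hL+4\eps<\Lambda<A$. As $\mathcal F$ is dense and the series \eqref{eq:random} converges, there are $k\ge j$ and $z^0\in\C^k$ such that
\[
 \sup\Big|V_*+\sum_{l\le k}z_l^0f_l-\tfrac12J\Big|<\frac\eps2,
\]
and such that $\sup|\sum_{l>k}z_lf_l|<\eps/2$ with probability at least $1-\eta$. Fix a value of $(z_l)_{l>k}$ in this event, and write $V(z)$ for the potential as a function of $z=(z_1,\dots,z_k)\in\C^k$. Let $\mathcal K\subset\C^k$ be a closed polydisc.

Put $u_h(z)=F_h\big(V(z)-\muL(V(z))\big)$. These functions are nonnegative and plurisubharmonic. By Theorem~\ref{thm:weyl}, their upper limit is at most $C_\Lambda$, uniformly on compact sets. At $z^0$ we can apply Proposition~\ref{prop:FT}. After translation by $-\muL(V(z^0))$, the resonances it provides satisfy $\Lambda+\Re\lambda>\eps$. By (G2), those with $|h\lambda|\le\min(\eps,1)/4$ have $\psi_h(\lambda)\ge\Theta(\eps/2)$. Hence
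\[
 2c_0:=\liminf_{h\to0}u_h(z^0)>0 .
\]
Every sequence $h\to0$ has a subsequence along which $u_h$ converges in $L^1_{\rm loc}(\C^k)$ to a plurisubharmonic function \cite[Theorem 3.2.12]{Ho94}. The limit is bounded, hence constant. By the sub-mean value inequality at $z^0$, the constant is at least $2c_0$. So the Lebesgue measure of $\mathcal K\cap\{u_h<c_0\}$ tends to zero. By (G1) and \eqref{eq:right} we have $u_h\le Ch^{d+1}N(C/h)$ on $\mathcal K$. It follows that there is $c_1>0$ such that
\[
 N(R)\ge c_1R^{d+1}\quad\text{on }\mathcal K,\text{ outside a set whose measure tends to }0 .
\]

On the other hand, we apply Theorem~\ref{thm:line} in the variable $z_j$, with a strip wide enough for all $z\in\mathcal K$, and use Fubini's theorem. This shows that
\[
 R^{-d-1}\sum_{\lambda\in\Res_R}m_\lambda|\T_\lambda(f_j)-\muL(f_j)|^2\to0\quad\text{in measure on }\mathcal K .
\]
The polydisc is arbitrary and the law of $z$ is absolutely continuous. So the first assertion holds conditionally on $(z_l)_{l>k}$, on an event of probability at least $1-\eta$. Since $\eta$ is arbitrary, it holds unconditionally.

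For the second assertion, choose inductively $R_k\to\infty$ such that, with probability at least $1-2^{-k}$,
\[
 k\,(1+N(R_{k-1}))\le N(R_k),\qquad\sum_{j\le k}\sum_{\lambda\in\Res_{R_k}}m_\lambda|\T_\lambda(f_j)-\muL(f_j)|^2\le k^{-3}N(R_k).
\]
By the Borel--Cantelli lemma these inequalities hold almost surely for all large $k$. From $\Res_{R_k}\setminus\Res_{R_{k-1}}$ we keep the resonances with $|\T_\lambda(f_j)-\muL(f_j)|\le1/k$ for all $j\le k$. The discarded part of $\Res_{R_k}$ has total multiplicity at most $2N(R_k)/k$. The resonances we keep form the required sequence.
\end{proof}

\section{Concentration on closed orbits}\label{sec:scar}

In this last section we show that one cannot hope for convergence along the full sequence of resonances.

\begin{thm}\label{thm:scar}
Let $\nu$ be a flow invariant probability measure, $f_1,\dots,f_k\in C^\infty(\M)$ and $\eps>0$. There are a real potential $V_0$ and a set $Z\subset\C^k$ of positive Lebesgue measure with the following property. For $z\in Z$, the potential $V_0+\sum_jz_jf_j$ has a sequence of resonances $\lambda_l$, with bounded real parts and $|\Im\lambda_l|\to\infty$, such that
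\[
 |\T_{\lambda_l}(f_j)-\nu(f_j)|<\eps\qquad\text{for all }j\text{ and }l .
\]
\end{thm}

We need to know that a potential which damps everything except one closed orbit cannot remove all high frequency resonances from a fixed strip. The argument follows Jin, Zworski and Naud \cite{JZ17}.

\begin{lem}\label{lem:gap}
For every closed orbit $\gamma_0$ there is $A>0$ with the following property. If $U\in C^\infty(\M)$ is real, $U\le0$ and $U=0$ on $\gamma_0$, then for some integer $q\ge1$ the potential $qU$ has infinitely many resonances with $\Re\lambda>-A$.
\end{lem}

\begin{proof}
We use two known results. First, the sum over closed orbits
\[
 \mathcal Z_V(\zeta)=\sum_\gamma\frac{T_\gamma^\#\,e^{\int_\gamma V}e^{-\zeta T_\gamma}}{|\det(I-\mathcal P_\gamma)|}
\]
extends meromorphically to $\C$, and its poles are the resonances. Here $T_\gamma$, $T_\gamma^\#$ and $\mathcal P_\gamma$ are the period, the primitive period and the linearized Poincar\'e map. This holds for Anosov flows and for open hyperbolic systems \cite{DZ16,DG16}. Second, for an open hyperbolic system of dimension $n'$ without potential and any $A>1$, one has the local trace formula \cite[Theorem 1.5]{JT23}
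\begin{equation}\label{eq:trace}
 \sum_{\Re\lambda>-A}m_\lambda e^{t\lambda}+F_A(t)=\sum_\gamma\frac{T_\gamma^\#\,\delta(t-T_\gamma)}{|\det(I-\mathcal P_\gamma)|}\qquad\text{in }\mathcal D'((0,\infty)).
\end{equation}
Here $F_A$ is a tempered distribution supported in $[0,\infty)$, whose Laplace transform is holomorphic and $O(\br\zeta^{2n'+2})$ for $\Re\zeta\ge1-A$.

We apply this to the vector field $X+(1-U)y\partial_y$ on $\M\times[-1,1]$. It is transverse to the boundary and has the hyperbolic trapped set $\M\times\{0\}$, so it defines an open hyperbolic system of dimension $n+1$. Its closed orbits are those of $X$, and $|\det(I-\mathcal P_\gamma)|$ is multiplied by $e^{\int_\gamma(1-U)}-1$. Its sum over closed orbits is therefore
\[
 \sum_{q\ge1}\mathcal Z_{qU}(\zeta+q).
\]
As $U\le0$, the terms with large $q$ add up to a holomorphic function in $\Re\zeta>-A$. Suppose that the conclusion of the lemma fails for $A$. Then the sum on the left of \eqref{eq:trace} is finite, and by \eqref{eq:right} it only involves resonances with $\Re\lambda<0$.

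Let $T$ be a large multiple of the period of $\gamma_0$. The corresponding iterate of $\gamma_0$ has coefficient at least $e^{-aT}$ in \eqref{eq:trace}, where $a>0$ depends on $\gamma_0$ but not on $U$. Test \eqref{eq:trace} against $\phi((t-T)/\theta)$, where $\phi\in C_c^\infty(\R)$, $\phi\ge0$, $\phi(0)=1$ and $\theta=e^{-(a+1)T}$. All terms on the right are nonnegative. Inverting the Laplace transform on the line $\Re\zeta=1-A$, we get
\[
 e^{-aT}\le C\theta+Ce^{(1-A)T}\theta^{-(2n+4)} .
\]
For $A=a+2+(2n+4)(a+1)$ this is false when $T$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scar}]
Measures on closed orbits are weakly dense among the invariant probability measures \cite{Si72}, so we may assume that $\nu$ is carried by a closed orbit $\gamma_0$. There are $g_j\in C^\infty(\M)$ such that $f_j-\nu(f_j)-Xg_j$ vanishes on $\gamma_0$. By \eqref{eq:conj} and $\T_\lambda(Xg_j)=0$, we may thus assume that $f_j=0$ on $\gamma_0$. Let $A$ be given by Lemma~\ref{lem:gap}, and let $\varrho$ be a large number, to be chosen in terms of $A$, $k$ and $\eps$.

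Take a smooth $U\le0$ which vanishes exactly on $\gamma_0$. After multiplying it by a large constant we have $U+\varrho\sum_j|f_j|\le1$. Let $V_0=qU$ be given by Lemma~\ref{lem:gap}, and put $V(z)=V_0+\sum_jz_jf_j$. By \eqref{eq:right}, all resonances of $V(z)$ have $\Re\lambda\le1$ when $\max_j|z_j|\le\varrho$. Moreover, $V_0$ has resonances with real parts greater than $-A$ and imaginary parts $\omega_l$, where $|\omega_l|\to\infty$.

Put $A_1=4(A+2)$ and consider the harmonic functions
\[
 H_l(\lambda):=\Re\big(\lambda+|\omega_l|^{-1}(\lambda-i\omega_l)^2\big).
\]
For $\max_j|z_j|\le\varrho$, let $u_l(z)$ be the maximum of $-A_1$ and of the numbers $H_l(\lambda)$, where $\lambda\in\Res(V(z))$ and $\Re\lambda\ge-A_1-1$. For large $l$ we have $H_l(\lambda)\le\Re\lambda+\frac12$ at these resonances. So only those with
\begin{equation}\label{eq:window}
 \Re\lambda>-A_1-\tfrac12,\qquad|\Im\lambda-\omega_l|^2\le(A_1+2)|\omega_l|
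\end{equation}
can give a value above $-A_1$. By Lemma~\ref{lem:velocity}, $u_l$ is continuous, and outside a proper analytic subset it is locally a maximum of finitely many pluriharmonic functions. Hence it is plurisubharmonic and differentiable almost everywhere. Also $u_l\le2$ and $u_l(0)\ge-A$.

Let $\mathcal K$ be the polydisc of radius $\varrho/2$, with normalized Lebesgue measure. The mean of $2-u_l$ over $\mathcal K$ is at most $A+2$, so $\{u_l=-A_1\}$ has measure at most $\frac14$. Next, if $u\le2$ is subharmonic on the disc of radius $\varrho$ in $\C$, the Riesz representation formula shows that the mean of $|\nabla u|$ over the disc of radius $\varrho/2$ is at most $C(2-u(0))/\varrho$, with an absolute constant $C$. We apply this in the variable $z_j$ and average over the other variables, using the sub-mean value inequality once more. We find that the mean of $|\nabla_{z_j}u_l|$ over $\mathcal K$ is at most $C(A+2)/\varrho$. Choose $\varrho=8kC(A+2)/\eps$. Then there is a set $Z_l\subset\mathcal K$ of measure at least $\frac12$ on which $u_l>-A_1$ and $|\nabla_{z_j}u_l|<\eps/2$ for all $j$.

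For almost every $z\in Z_l$, a resonance $\lambda$ which realizes the maximum continues holomorphically to nearby parameters, and $H_l(\lambda)$ touches $u_l$ from below at $z$. So their gradients agree there, and Lemma~\ref{lem:velocity} gives
\[
 |\nabla_{z_j}u_l(z)|=\big|1+2|\omega_l|^{-1}(\lambda-i\omega_l)\big|\,|\T_\lambda(f_j)| .
\]
By \eqref{eq:window} the first factor tends to $1$ as $l\to\infty$. Thus $|\T_\lambda(f_j)|<\eps$ for all $j$ when $l$ is large. The set $Z=\limsup_lZ_l$ has measure at least $\frac12$. After removing a null set, it has the required property.
\end{proof}

\appendix
\section{A frame of wave packets}\label{app:frame}

We prove Proposition~\ref{prop:frame}. Take finitely many charts $\kappa$ whose images contain the cube $[-\pi,\pi]^n$. Take real cutoffs $\phi_\kappa$, supported in the preimages of the open cube, with $\sum_\kappa\phi_\kappa^2=1$. In each chart we regard $\phi_\kappa\psi$ as a function on the torus $\R^n/2\pi\Z^n$.

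The metric $\br\eta^{-1}d\eta^2$ on $\R^n$ is slowly varying. As in \cite[\S1.4]{Ho83}, there are points $\eta_\nu$ and real functions $q_\nu$ with
\[
 \sum_\nu q_\nu^2=1,\qquad\supp q_\nu\subset\big\{|\eta-\eta_\nu|\le\tfrac1{10}\br{\eta_\nu}^{1/2}\big\},\qquad\nabla^kq_\nu=O(\br{\eta_\nu}^{-k/2}),
\]
such that the balls of radius $c\br{\eta_\nu}^{1/2}$ around the $\eta_\nu$ are disjoint for some $c>0$. Let $M_\nu=\lceil\br{\eta_\nu}^{1/2}\rceil$. The indices are the triples $i=(\kappa,\nu,y_0)$ with $y_0\in\frac{2\pi}{M_\nu}\Z^n\cap[-\pi,\pi)^n$. In the chart $\kappa$ we set $\rho_i=(y_0,\eta_\nu)$ and
\[
 e_i(y)=\phi_\kappa(y)\sum_{\eta\in\Z^n}q_\nu(\eta)\,e^{\sqrt{-1}\,\eta\cdot(y-y_0)},\qquad c_i(\psi)=(2\pi M_\nu)^{-n}\int\psi\,\overline{e_i}\,dy .
\]
By Poisson summation, and the argument of Lemma~\ref{lem:packets} for the change of phase, $e_i$ is a packet at $\rho_i$.

(1) Two integer points of $\supp q_\nu$ which are congruent modulo $M_\nu$ are equal. Hence the sum of $c_i(\psi)e_i$ over $y_0$ is $\phi_\kappa$ times the result of applying the Fourier multiplier $q_\nu^2$ to $\phi_\kappa\psi$. Summing over $\nu$ and $\kappa$ gives $\psi$. The convergence is in $C^\infty$, since $c_i(\psi)=O(\br{\eta_\nu}^{-\infty})$.

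(3) In each chart the points $\rho_i$ are uniformly separated at the scale $\ell_i$ in position and $\ell_i^{-1}$ in frequency. Each cell contains, and is contained in, a box with sides of these orders.

(2) Let $\psi$ be a packet at $\rho=(x,\xi)$, and let $L=\max(\br\xi,\br{\xi_i})$, so that $D=D(\rho,\rho_i)\le CL^{1/2}$. If $x$ is at a fixed positive distance from $\supp\phi_\kappa$, then $\phi_\kappa\psi=O(\br\xi^{-\infty})$ in $C^\infty$, and $c_i(\psi)=O(L^{-\infty})$. Otherwise let $\eta$ represent $\xi$ in the chart. The Fourier coefficient of $\phi_\kappa\psi$ at $\eta'$ is $O((1+\ell|\eta'-\eta|)^{-\infty})$, and hence
\[
 |c_i(\psi)|\le C_N\big(1+\ell\operatorname{dist}(\eta,\supp q_\nu)\big)^{-N}.
\]
If the ratio of $\br\xi$ and $\br{\xi_i}$ is very large or very small, this is $O(L^{-N/2})$, as required. If they are comparable, the decay in position of the two packets also gives $|c_i(\psi)|\le C_N(1+|x-x_i|/\ell)^{-N}$. The geometric mean of the two bounds is $O(D^{-N/2})$, because $|\xi-\xi_i|\le C|\eta-\eta_\nu|+CL|x-x_i|$.

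For the summability, note that $D(\rho,\rho_i)\le D_0$ implies that $\br{\xi_i}\asymp\br\xi$ or $\br{\xi_i}\le CD_0^2$. In both cases (3) shows that there are $O(D_0^{2n})$ such indices.

(4) The first bound follows from $\|e_i\|_{H^s}\le C\br{\xi_i}^{s+n}$. For the second, multiply $u$ by a cutoff with small support which equals $1$ near $x_i$. This changes $\br{u,e_i}$ by $O(\br{\xi_i}^{-\infty})$. The pairing then only involves Fourier coefficients of the localized distribution at frequencies in $-\supp q_\nu$, and these decay rapidly by the definition of the wave front set. By compactness, finitely many cutoffs suffice. \qed

\end{document}
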